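\documentclass{amsart}

\usepackage{amsmath, amsthm, amssymb, enumerate}
\usepackage{hyperref}

\newtheorem{propo}{Proposition}[section]
\newtheorem{lemma}[propo]{Lemma}
\newtheorem{theo}[propo]{Theorem}
\numberwithin{equation}{section}

\newcommand{\FF}{\mathbb{F}}
\newcommand{\GG}{\mathbf{G}}
\newcommand{\lan}{\langle}
\newcommand{\ran}{\rangle}
\newcommand{\up}{^{-1}}
\newcommand{\al}{\alpha}
\newcommand{\be}{\beta}
\newcommand{\lam}{\lambda}
\newcommand{\ep}{\varepsilon}
\newcommand{\si}{\sigma}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\antidiag}{antidiag}

\begin{document}

\title[Generation by three regular unipotent elements]
{Generation of finite simple groups of Lie type by three regular unipotent elements: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Pellegrini and Zalesski showed that three regular unipotent elements suffice to generate any finite quasisimple group of Lie type. We give a short elementary proof, in which the generators are built from simple root elements.
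\end{abstract}

\subjclass[2020]{20F05, 20D06}
\keywords{Groups of Lie type; regular unipotent element; generation; root subgroups}
\maketitle

\section{Introduction}

A recurring question about a finite simple group is how many elements of a prescribed kind are needed to generate it. For the groups of Lie type, Steinberg \cite{St} showed that two elements suffice if no restriction is imposed. Guralnick and Saxl \cite{GS} bounded the number needed when the generators are taken from a given conjugacy class.

For regular unipotent elements the question goes back to the work of Dickson \cite{Di} on $SL_2(q)$. Gow and Tamburini \cite{GT} proved that a unipotent Jordan block and its transpose generate $SL_n(\mathbb{Z})$ for $n\neq 4$. The general result is due to Pellegrini and Zalesski \cite[Theorem 1.1]{PZ}.

\begin{theo}\label{main}
Let $G$ be a finite quasisimple group of Lie type. Then $G=\lan u_1,u_2,u_3\ran$ for some regular unipotent elements $u_1,u_2,u_3\in G$.
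\end{theo}

Three elements are necessary for $SL_2(2^f)$, $f>1$, where the regular unipotents are involutions. It is conjectured in \cite{PZ} that two suffice for all other groups. That paper also proves the conjecture for several families, and shows in many cases that the generators can be taken conjugate. These further results are not considered here.

The proof in \cite{PZ} treats the families one at a time. It relies on the classification of transitive linear groups, on structure constants computed from character tables, on the module structure of unipotent radicals, and on lists of maximal subgroups, including those of $F_4(q)$ and ${}^2E_6(q)$. The proof below needs only the basic properties of root subgroups and the Bruhat decomposition. The one exception is the Tits group, for which we quote its list of maximal subgroups.

The strategy in rank at least two is as follows. Let $G_1\cong SL_2(q)$ be the subgroup attached to a suitable end node of the diagram. Let $a$ be a product of simple root elements, one for each of the other nodes, and let $b$ be a similar product for the negative roots (with one factor modified if the diagram branches). Moving along the diagram, we show that $G=\lan G_1,a,b\ran$. Our generators are
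$$u_1=g_1a,\qquad u_2=g_2a,\qquad u_3=g_3b,$$
where $g_1,g_2,g_3\in G_1$ are unipotent. Since $a$ and $b$ each centralize a root subgroup of $G_1$, recovering $G_1$ from $u_1,u_2,u_3$ is a computation with $2\times 2$ matrices.

Several ingredients have precedents. Steinberg \cite{St} obtains whole root subgroups from the action of a torus element, and then passes from one simple root to the next. Commutators of a product of simple root elements with elements of a Levi subgroup are used in \cite{PZ} for $F_4(q)$, $q$ odd. Our induction on the diagram follows the rule known in graph theory as zero forcing \cite{AIM}. Lemma \ref{sl2} is an explicit variant of known results on $SL_2(q)$, see \cite{Di} and \cite[Lemma 3.1]{GS}. The use of Bruhat cells in Lemma \ref{rank1} is in the spirit of Ellers and Gordeev \cite{EG}.

\subsubsection*{Notation}
We write $\Phi(X)$ for the Frattini subgroup of a finite group $X$. Let $\GG$ be a simple, simply connected algebraic group in characteristic $p$, let $\si$ be a Steinberg endomorphism of $\GG$ (the Suzuki and Ree cases included), and let $G=\GG^\si$. Roots are taken with respect to a $\si$-stable maximal torus $\mathbf{T}$ in a $\si$-stable Borel subgroup $\mathbf{B}$, and $T=\mathbf{T}^\si$. A unipotent element of $\GG$ is regular if and only if it lies in exactly one Borel subgroup. For a unipotent element of $\mathbf{B}$ this means that its coordinates at all simple roots are non-zero \cite[Proposition 5.1.3]{CarF}.

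The groups in Theorem \ref{main} are the central quotients of the quasisimple groups $\GG^\si$ and, as in \cite{PZ}, the Tits group ${}^2F_4(2)'$, in which regularity refers to the algebraic group of type $F_4$. (The groups $Sp_4(2)'$, $G_2(2)'$ and ${}^2G_2(3)'$ occur as $PSL_2(9)$, $SU_3(3)$ and $SL_2(8)$.) A generating set passes to quotients and lifts to perfect central extensions. So, except in Lemma \ref{tits}, we assume that $G=\GG^\si$ is quasisimple.

\section{Preliminaries}

Let $S_1,\ldots,S_r$ be the orbits of $\si$ on the simple roots. We call $r$ the \emph{rank} of $G$. The \emph{diagram} of $G$ has nodes $1,\ldots,r$, and distinct nodes $i,j$ are joined when some root in $S_i$ is joined to some root in $S_j$ in the Dynkin diagram. Let $X_i$, respectively $Y_i$, be the group of $\si$-fixed points in the group generated by the root subgroups for $S_i$, respectively $-S_i$. Put $G_i=\lan X_i,Y_i\ran$ and $T_i=T\cap G_i$. The following facts are standard, see \cite[Chapters 5, 6 and 13]{Car} or \cite[Chapter 2]{GLS}.

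\begin{enumerate}
\item[(P1)] $G=\lan G_1,\ldots,G_r\ran$. If $i\neq j$ then $[X_i,Y_j]=1$. If, moreover, $i$ and $j$ are not joined, then $[G_i,G_j]=1$.

\item[(P2)] $G_i$ is of type $SL_2$, $SU_3$, ${}^2B_2$ or ${}^2G_2$. The groups $X_i,Y_i$ are Sylow $p$-subgroups of $G_i$, and each of them permutes the remaining Sylow $p$-subgroups transitively. Hence $X_i$ and any other Sylow $p$-subgroup of $G_i$ generate $G_i$.

\item[(P3)] For any $\al_i\in S_i$, the coordinate at $\al_i$ identifies $X_i/\Phi(X_i)$ with the additive group of a finite field $K_i$, on which $t\in T$ acts as multiplication by $\al_i(t)$. The same holds for $Y_i$ and $-\al_i$. If the roots in $S_i$ are mutually orthogonal, then $G_i= SL_2(K_i)$, and $X_i$, $Y_i$, $T_i$ are its upper unitriangular, lower unitriangular and diagonal subgroups.
\end{enumerate}

We fix $\al_i\in S_i$, and say that the elements of $X_i\setminus\Phi(X_i)$ and of $Y_i\setminus\Phi(Y_i)$ are \emph{regular in $G_i$}. If $x_i\in X_i$ is regular in $G_i$ for every $i$, then $x_1\cdots x_r$ is a regular unipotent element of $G$ by (P3). The same is true with $Y_i$ in place of $X_i$.

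\begin{lemma}\label{field}
Let $K$ be a finite field of characteristic $p$ and let $\lam\in K^*$. If $|K^*:\lan\lam\ran|\leq\sqrt{|K|}$, then $\FF_p[\lam]=K$.
\end{lemma}

\begin{proof}
A proper subfield has at most $\sqrt{|K|}$ elements, so its multiplicative group has index at least $\sqrt{|K|}+1$ in $K^*$.
\end{proof}

\begin{lemma}\label{frat}
Let $t\in T$ satisfy $\FF_p[\al_i(t)]=K_i$. If a subgroup $H\leq G$ meets both $X_i\setminus\Phi(X_i)$ and the coset $tX_i$, then $X_i\leq H$. The same holds for $Y_i$.
\end{lemma}

\begin{proof}
The image of $H\cap X_i$ in $X_i/\Phi(X_i)=K_i$ is a non-zero additive subgroup, stable under multiplication by $\al_i(t)$. So it equals $K_i$, whence $H\cap X_i=X_i$.
\end{proof}

\begin{lemma}\label{number}
Let $r\geq 2$. The nodes can be numbered so that the following hold.
\begin{enumerate}[$(1)$]
\item The nodes $1,2,\ldots,\ell$ form a path, in this order. Either $\ell=r$, or $\ell=r-1$ and the node $r$ is joined only to a node $k$ with $1<k<\ell$. In the latter case, called the \emph{branched} case, $G$ is untwisted of type $D_r$ or $E_r$.
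\item $G_i=SL_2(K_i)$ for $i<r$.
\item $\al_j(T_{j-1})=K_j^*$ for $2\leq j\leq \ell$.
\end{enumerate}
\end{lemma}

\begin{proof}
If $G$ is untwisted with one root length, take any numbering as in (1). If $G$ is untwisted with two root lengths, start at the long end, except in types $C_r$ and $F_4$ with $p=2$, where we start at the short end. If $G$ is twisted, start with the orbit that consists of two or three end nodes of the Dynkin diagram.

For $i<r$ the roots in $S_i$ are then mutually orthogonal, which gives (2). Also, $K_j$ is a subfield of $K_{j-1}$; let $N\colon K_{j-1}^*\to K_j^*$ be the norm map. The Cartan integers show that, up to a field automorphism, $\al_j$ takes the value $N(\lam)\up$ at $\diag(\lam,\lam\up)\in T_{j-1}$. The only exception is the double bond of untwisted $C_r$ and $F_4$ with $p=2$, where $K_j=K_{j-1}$ and the value is $\lam^{-2}$. Both maps are onto $K_j^*$.
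\end{proof}

\section{Groups of rank one}

In $SL_2(q)$ we write
$$x(\xi)=\begin{pmatrix}1&\xi\\0&1\end{pmatrix},\qquad y(\xi)=\begin{pmatrix}1&0\\ \xi&1\end{pmatrix}.$$
The particular form of the generators in the next lemma will matter in Section \ref{three}.

\begin{lemma}\label{sl2}
Let $q>2$, let $\mu$ generate $\FF_q^*$, and put $m=-\mu^2$. There are $c\in\FF_q^*$ and $\delta=\pm1$ such that $c+\delta\neq0$ and
$$SL_2(q)=\lan\, x(1),\ y(m),\ x(c)y(m)x(-c)\,\ran.$$
\end{lemma}

\begin{proof}
Put $\ep=-1$ if $q\neq9$ and $\ep=1$ if $q=9$, and let $\lam=1+\ep+\ep m$. Then $\lam\neq 0$ and $\FF_p[\lam^2]=\FF_q$. Indeed, if $q\neq 9$ then $\lam^2=\mu^4$. There is nothing to prove for $q$ prime, and otherwise Lemma \ref{field} applies, as $q$ is even or $q\geq25$. If $q=9$ then $m^2=-1$, so $\lam^2=(2+m)^2=m\notin\FF_3$.

Let $c=-\ep/(m\lam)$. If $q$ is odd then one of $c\pm1$ is non-zero, and if $q$ is even then $c=\mu^{-4}\neq1$. So $\delta$ exists. Let $H$ be the group generated by the three matrices in the statement. We have
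$$y(m)x(1)y(m)^{\ep}\binom{1}{0}=\binom{1+\ep m}{m\lam}=\lam\binom{1+cm}{m}=\lam\, x(c)y(m)x(-c)\binom{1}{0}.$$
Hence $H$ contains an upper triangular matrix with diagonal $(\lam,\lam\up)$. By Lemma \ref{frat}, $H$ contains the upper unitriangular group. As $y(m)$ does not normalize this group, $H=SL_2(q)$ by (P2).
\end{proof}

\begin{lemma}\label{rank1}
If $r=1$, then $G$ is generated by three regular unipotents.
\end{lemma}

\begin{proof}
For $SL_2(q)$ this follows from Lemma \ref{sl2}. For the other groups write $X,Y,K,\al$ for $X_1,Y_1,K_1,\al_1$, and let $n\in G$ represent the longest element of the Weyl group. By the Bruhat decomposition, every non-trivial element of $Y$ lies in $XnhX$ for some $h\in T$. It suffices to find regular elements $y,y'\in Y$ and $h,t\in T$ with
\begin{equation}\label{cells}
y\in XnhX,\qquad y'\in XnhtX,\qquad \FF_p[\al(t)]=K.
\end{equation}
Indeed, $y$ and $y'$ then have $X$-conjugates $u_1\in nhX$ and $u_2\in nhtX$, and $u_1\up u_2\in tX$. For any regular $u_3\in X$, the group $\lan u_1,u_2,u_3\ran$ contains $X$ by Lemma \ref{frat}. It also contains $u_1Xu_1\up=Y$, and so equals $G$.

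Let $G$ be a Suzuki or Ree group, so that $|K|\geq8$. Here $T=\lan s\ran$ is cyclic, $\al(T)=K^*$, and $n$ inverts $T$. Take any regular $y\in Y$, say $y\in XnhX$. Then $y'=s\up ys\in Xnhs^2X$, and \eqref{cells} holds with $t=s^2$ by Lemma \ref{field}.

Let $G=SU_3(q)$, $q\geq3$, with Gram matrix $\antidiag(1,1,1)$, so that $K=\FF_{q^2}$. Take $n=\antidiag(1,-1,1)$. The group $T$ consists of the matrices $h(\be)=\diag(\be,\be^{q-1},\be^{-q})$, $\be\in K^*$, and every element of $Xnh(\be)X$ has $(3,1)$-entry $\be$. The regular elements of $Y$ are
$$\begin{pmatrix}1&0&0\\ \xi&1&0\\ \be&-\xi^q&1\end{pmatrix},\qquad \be+\be^q=-\xi^{q+1}\neq0.$$
So $Xnh(\be)X$ contains one of them whenever $\be$ has non-zero trace over $\FF_q$. Let $\lam$ generate $K^*$. Since $K$ is not a union of two $\FF_q$-lines, there is $\be$ such that both $\be$ and $\be\lam$ have non-zero trace. Put $h=h(\be)$ and $t=h(\lam)$. Then $\al(t)=\lam^{2-q}$ generates a subgroup of index $\gcd(q-2,q^2-1)\leq 3\leq q$ in $K^*$, and \eqref{cells} holds by Lemma \ref{field}.
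\end{proof}

\section{Generation by three regular unipotents}\label{three}

Let $r\geq2$, and number the nodes as in the proof of Lemma \ref{number}. For $2\leq j\leq r$ choose $x_j\in X_j$ and $y_j\in Y_j$ regular in $G_j$. \emph{In the branched case replace $y_r$ by $x_ry_rx_r\up$}; this is a unipotent element of $G_r=SL_2(K_r)$ lying in neither $X_r$ nor $Y_r$. Put
$$a=x_2x_3\cdots x_r,\qquad b=y_2y_3\cdots y_r.$$
In the branched case the nodes $1$ and $r$ are not joined. So in all cases (P1) gives
\begin{equation}\label{comm}
[Y_1,a]=[X_1,b]=1.
\end{equation}

\begin{lemma}\label{reg}
Let $g\in G_1$ be unipotent. If $g\notin Y_1$ then $ga$ is a regular unipotent element of $G$. If $g\notin X_1$ then so is $gb$.
\end{lemma}

\begin{proof}
If $g\notin X_1$ then $g$ is $X_1$-conjugate to some $1\neq y_1\in Y_1$, by (P2). By \eqref{comm}, $gb$ is conjugate to $y_1y_2\cdots y_r$. In the branched case, a further conjugation by $x_r\up$ fixes $y_1,\ldots,y_{r-1}$ and restores the original $y_r\in Y_r$. Thus $gb$ is regular unipotent. Similarly, if $g\notin Y_1$ then $ga$ is conjugate to $x_1x_2\cdots x_r$ for some $1\neq x_1\in X_1$.
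\end{proof}

\begin{propo}\label{force}
We have $G=\lan G_1,a,b\ran$.
\end{propo}

\begin{proof}
Put $H=\lan G_1,a,b\ran$. We prove by induction that $G_j\leq H$ for $j\leq \ell$, and in the branched case we obtain $G_r\leq H$ on the way. The result then follows from (P1). So let $2\leq j\leq \ell$, and suppose that $L=\lan G_1,\ldots,G_{j-1}\ran\leq H$. Cancelling the first factors of $a$ and $b$, we see that $H$ contains
$$a_j=x_j\cdots x_r\qquad\text{and}\qquad b_j=y_j\cdots y_r.$$

\emph{Step 1. In the branched case, if $j=k+1$ then $G_r\leq H$.} The elements $y_j,\ldots,y_{r-1}$ centralize $X_k$ and $G_r$, so $b_j$ conjugates $X_k$ and $X_r$ in the same way as $y_r$ does. In $\lan G_k,G_r\ran\cong SL_3(K_r)$, the root subgroups for $\al_k$ and $\al_k+\al_r$ generate a natural $G_r$-module $V$, in which $X_k$ is the line fixed by $Y_r$. The unipotent element $y_r\notin Y_r$ moves this line, so $V\leq H$. The root subgroup for $\al_k+\al_r$ is $G_k$-conjugate to $X_r$, so $X_r\leq H$. Finally, as $y_r\notin X_r$, we get $G_r=\lan X_r,y_rX_ry_r\up\ran\leq H$.

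\smallskip
Thus, in the branched case with $j>k$, the last factors of $a_j$ and $b_j$ can be cancelled as well. In all cases, therefore, $H$ contains elements $x_ja'$ and $y_jb'$, where $a'$ and $b'$ centralize $L$, and $a'=b'=1$ if $j=\ell$. Taking commutators with $x_ja'$, we obtain
\begin{equation}\label{diff}
hx_jh\up x_j\up\in H\qquad\text{for all }h\in L.
\end{equation}
We show that $X_j\leq H$; the same argument with $y_jb'$ gives $Y_j\leq H$ and completes the induction. As $T_{j-1}\leq H$, Lemmas \ref{frat} and \ref{number}(3) reduce this to the following step.

\smallskip
\emph{Step 2. The group $H$ meets $X_j\setminus\Phi(X_j)$.} If $j=\ell$ then $x_j\in H$. If $|K_j|>2$, choose $h\in T_{j-1}$ with $\al_j(h)\neq1$; then the element \eqref{diff} lies in $X_j\setminus\Phi(X_j)$.

Suppose that $j<\ell$ and $|K_j|=2$, so that $x_j$ is an involution. By \eqref{diff}, $H$ contains every product of an even number of $L$-conjugates of $x_j$. We show that $x_j$ is itself such a product. In our numbering the double bond of $B_r(2)$ and $C_r(2)$ comes last, and in ${}^2A_n(2)$ we have $|K_i|=4$ for $i<r$. So one of the following holds:
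\begin{enumerate}
\item[(A)] $\lan G_{j-1},G_j\ran\cong SL_3(2)$. Put $L_0=G_{j-1}\cong SL_2(2)$.
\item[(B)] $(G,j)=({}^2D_{r+1}(2),2)$ or $({}^2E_6(2),3)$, and $\lan G_{j-1},G_j\ran\cong SU_4(2)$. Put $L_0=G_{j-1}\cong SL_2(4)$.
\item[(C)] $(G,j)=(F_4(2),3)$, and $\lan G_1,G_2,G_3\ran\cong Sp_6(2)$. Put $L_0=\lan G_1,G_2\ran\cong SL_3(2)$.
\end{enumerate}
In each of these three classical groups, $x_j$ is a transvection in the elementary abelian unipotent radical $M$ of a parabolic subgroup with Levi subgroup $L_0$.

In (A), $M=\FF_2^2$, and the $L_0$-conjugates of $x_j$ are the three non-zero vectors. In (B), $M$ is the space of hermitian $2\times2$ matrices over $\FF_4$, and the conjugates are the five matrices
$$\begin{pmatrix}1&0\\0&0\end{pmatrix},\qquad \begin{pmatrix}0&0\\0&1\end{pmatrix},\qquad \begin{pmatrix}1&\omega\\ \omega^2&1\end{pmatrix}\quad(\omega\in\FF_4^*).$$
In (C), $M$ is the space of symmetric $3\times3$ matrices over $\FF_2$, and the conjugates are the seven matrices $vv^{\mathsf T}$ with $0\neq v\in\FF_2^3$. In each case the conjugates add up to zero. So $x_j$ is the product of the other two, four or six of them, and $x_j\in H$.
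\end{proof}

\begin{lemma}\label{big}
If $|K_1|>2$, then $G$ is generated by three regular unipotents.
\end{lemma}

\begin{proof}
Take $\mu,m,c,\delta$ as in Lemma \ref{sl2} for $G_1=SL_2(K_1)$, and put
$$u_1=x(c)\,a,\qquad u_2=x(c+\delta)\,a,\qquad u_3=gb,\qquad\text{where } g=\begin{pmatrix}0&-\mu\up\\ \mu&2\end{pmatrix}\in G_1.$$
The matrix $g$ has trace $2$, so it is unipotent. By Lemma \ref{reg}, $u_1,u_2,u_3$ are regular unipotents. The group $H=\lan u_1,u_2,u_3\ran$ contains $u_2u_1\up=x(\delta)$, and hence $x(1)$. By \eqref{comm}, it also contains
$$u_3x(1)u_3\up=gx(1)g\up=y(m)\qquad\text{and}\qquad u_1y(m)u_1\up=x(c)y(m)x(-c).$$
So $G_1\leq H$ by Lemma \ref{sl2}. Then $a,b\in H$, and $H=G$ by Proposition \ref{force}.
\end{proof}

\begin{lemma}\label{two}
If $|K_1|=2$, then $G$ is generated by three regular unipotents.
\end{lemma}

\begin{proof}
Here $G_1\cong Sym(3)$, with involutions $x=x(1)$, $y=y(1)$ and $z=xyx$. By Lemma \ref{reg}, the elements $xa$, $za$, $yb$ are regular unipotents. Let $H$ be the group they generate. It contains $A=\lan zx\ran$, the subgroup of index $2$ in $G_1$. Since $x,y,z$ lie in the same coset of $A$, we have
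$$H=\lan A,\ ya,\ xb\ran.$$
By \eqref{comm}, $y$ centralizes $ya$ and $x$ centralizes $xb$. As $G_1=A\lan y\ran=A\lan x\ran$, every $G_1$-conjugate of $ya$ or $xb$ is an $A$-conjugate, and so lies in $H$. Hence $G_1\leq N_G(H)$. Then $a,b\in N_G(H)$, and $H$ is normal in $G$ by Proposition \ref{force}. Since $G$ is quasisimple and $H$ is not central, $H=G$.
\end{proof}

\begin{lemma}\label{tits}
The Tits group ${}^2F_4(2)'$ is generated by two regular unipotents.
\end{lemma}

\begin{proof}
By \cite{Wi} and \cite[p.~74]{at}, this group has elements of order $16$, and each of its maximal subgroups is either $2$-local or isomorphic to one of
$$PSL_3(3){:}2,\qquad PSL_2(25),\qquad Alt(6){\cdot}2^2,\qquad 5^2{:}4Alt(4).$$
None of these four groups has an element of order $16$. Let $\GG$ be the ambient algebraic group of type $F_4$. Its elements of order $16$ are regular unipotent \cite{Lw}, and the $2$-local subgroups lie in proper parabolic subgroups of $\GG$ by the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS}.

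Choose $u\in{}^2F_4(2)'\cap\mathbf{B}$ of order $16$. Let $v\in{}^2F_4(2)'$ be its conjugate by an element of ${}^2F_4(2)$ representing the longest element of the Weyl group. The only Borel subgroups containing $u$ and $v$ are $\mathbf{B}$ and its opposite, respectively. A parabolic subgroup containing $u$ and $v$ contains both of them, and so equals $\GG$. Thus $\lan u,v\ran$ lies in no maximal subgroup of ${}^2F_4(2)'$.
\end{proof}

Lemmas \ref{rank1}, \ref{big}, \ref{two} and \ref{tits} together prove Theorem \ref{main}.

\end{document}
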